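\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Rigid divisors and twisted filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochenegger and Ploog characterised, by intersection numbers, the
effective divisors on a smooth surface that are well-connected and rigid.
We give a short proof of their criterion: its two numerical conditions
come from a single vanishing lemma, applied to the canonical divisor and
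to the zero divisor.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent
The cohomology of a divisor on a surface can often be read off from the way
its curves intersect. This theme goes back to the work of Artin \cite{Artin}
and Laufer \cite{Laufer} on rational singularities. Hochenegger and Ploog
\cite{HP} took it up for effective divisors $D$ that behave cohomologically
like negative rational curves, and need not be contractible. Their criterion
compares the following two groups of properties.

\smallskip\noindent\textbf{Cohomology} (Subsection~\ref{sub:cohomological}).
One calls $D$ \emph{well-connected} when $h^0(\OO_D)=1$, and \emph{rigid}
when $h^1(\OO_D)=h^0(\OO_D(D))=0$.

\smallskip\noindent\textbf{Curves} (Subsection~\ref{sub:numerical}).
One calls $D$ \emph{rational} when each of its curves is a $\IP^1$. Write
$D=C_1+\cdots+C_m$ as an ordered sum of curves, with tails
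$D_i=C_i+\cdots+C_m$. Then $D$ is \emph{$1$-decomposable} when some order has
$C_i.D_{i+1}=1$ for all $i<m$, and \emph{negatively filtered} when some order
has $C_i.D_i<0$ for all $i\leq m$.

\smallskip

This note contains a new proof of that criterion, \cite[Thm.~A]{HP}; see
Theorem~\ref{thm:criterion}.

\begin{theoremalpha}[Hochenegger--Ploog]
The well-connected, rigid divisors are exactly those rational divisors which
are both $1$-decomposable and negatively filtered.
\end{theoremalpha}

The proof in \cite{HP}, the only earlier one we know of, runs four
inductions, one for each direction and each kind of order. It also passes
through two further notions, negatively closed and $1$-connected divisors,
and has to carry $1$-connectedness along one of the inductions.

Here there is one removal procedure, and neither notion is needed. For a
divisor $L$, call an order an \emph{$L$-filtration} if $C_i.(L+D_i)<0$ for
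all $i$. Lemma~\ref{lem:vanishing} relates such orders to the vanishing of
$H^0(\OO_D(L+D))$. By Serre duality, both conditions defining rigidity are of
this form, with $L=0$ and with the canonical divisor $L=K$. And for rational
$D$, a $1$-decomposition is nothing but a $K$-filtration of a divisor with
$\chi(\OO_D)=1$.

The techniques are classical. Changing a divisor by one curve of negative
degree at a time is the idea of Laufer's algorithm \cite{Laufer}; see
\cite[\S 4]{Nemethi} for a version with line bundles. The case $L=0$ of the
lemma is contained in \cite[\S\S 1.1, 2.1]{HP}, and our proof is a twisted and
condensed form of the arguments there. A curve with $C.(K+D)<0$ is extracted
from $\chi(\OO_D)>0$ in \cite[\S 3]{HP}, and also by Elagin
\cite[Lem.~4.6]{Elagin}, who characterises $h^0(\OO_D)=1$, $h^1(\OO_D)=0$
through the genera of subdivisors, on surfaces with $p_g=q=0$. For duality as
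a source of vanishing on non-reduced divisors, see \cite{CFHR} and
\cite[Lem.~1.6, Prop.~1.7]{KML}. What we add is the observation that the twist
by $L$ makes one lemma do all the work. None of the results just mentioned is
used below.

\subsubsection*{Conventions}
The setting is that of \cite{HP}: $X$ is a smooth quasi-projective surface
over an algebraically closed field $\kk$ of any characteristic, with structure
sheaf $\OO$ and canonical divisor $K$. Effective divisors are non-zero and
projective, and a \emph{curve} is an integral one. For a curve $C$ and any
divisor $L$ we have $C.L=\deg\OO_C(L)$, extended linearly in $C$. We write
$A\preceq D$ for inequality of all coefficients, and put $\OO_0=0$.

\section{Properties of divisors: cohomology and filtrations}

\noindent
We begin with the textbook facts that will be used. For effective divisors
$A$ and $B$, the ideals $\OO(-A-B)\subset\OO(-B)\subset\OO$ give the
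decomposition sequence
\begin{equation} \label{eq:sequence}
  0 \to \OO_A(-B) \to \OO_{A+B} \to \OO_B \to 0 .
\end{equation}
Since $H^2$ vanishes in dimension one, it shows that the condition
$H^1(\OO_D)=0$ passes to subdivisors of $D$. Riemann--Roch and Serre duality
on an effective divisor $D$, whose dualising sheaf is $\OO_D(K+D)$, read
\[
  \chi(\OO_D(L)) = \chi(\OO_D) + D.L , \qquad
  h^1(\OO_D) = h^0(\OO_D(K+D)) .
\]
The former reduces to curves \cite[Ex.~IV.1.9]{Hartshorne} by
\eqref{eq:sequence}; for the latter, see
\cite[III.7.7, III.7.11]{Hartshorne}. Lastly, a curve with $H^1(\OO_C)=0$ is
isomorphic to $\IP^1$ \cite[Ex.~IV.1.8]{Hartshorne}, and $C\cong\IP^1$ implies
$C.(K+C)=-2$ by adjunction.

\subsection{Cohomological properties of divisors} \label{sub:cohomological}

Following \cite{HP}, we call an effective divisor $D$
\begin{itemize}
\item \emph{well-connected} when $H^0(\OO_D)=\kk$;
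\item \emph{rigid} when $H^1(\OO_D)=0$ and $H^0(\OO_D(D))=0$;
\item a \emph{$(-n)$-divisor} when it has both properties and $D^2=-n$.
\end{itemize}

\begin{remark}
Here $n$ is automatically positive: for rigid $D$, Riemann--Roch gives
$D^2=-h^1(\OO_D(D))-h^0(\OO_D)<0$. Moreover, rigidity is equivalent to
$\Ext^1_X(\OO_D,\OO_D)=0$. Indeed, apply $\Hom(-,\OO_D)$ to the resolution
$\OO(-D)\to\OO$ of $\OO_D$. The equation of $D$ acts as zero on $\OO_D$, so we
get an exact sequence
$0\to H^0(\OO_D(D))\to\Ext^1_X(\OO_D,\OO_D)\to H^1(\OO_D)\to0$.
\end{remark}

\subsection{Filtrations of divisors} \label{sub:numerical}

An effective divisor $D$ is \emph{rational} when all its curves are isomorphic
to $\IP^1$. An \emph{order} on $D$ is a sequence of curves $C_1,\ldots,C_m$,
repetitions allowed, with sum $D$. We put $D_i=C_i+\cdots+C_m$ and
$D_{m+1}=0$. Given any divisor $L$, the order is
\begin{itemize}
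\item a \emph{$1$-decomposition} when $C_i.D_{i+1}=1$ for all $i<m$;
\item an \textbf{\emph{$L$-filtration}} when $C_i.(L+D_i)<0$ for all
      $i\leq m$.
\end{itemize}
Thus $D$ is \emph{$1$-decomposable} when it has a $1$-decomposition, and
\emph{negatively filtered} when it has a $0$-filtration.

\section{Numerical criterion for \texorpdfstring{$(-n)$}{(-n)}-divisors}

\noindent
We now state the criterion in the form of \cite[Thm.~3.1]{HP}, and prove it.

\begin{theorem} \label{thm:criterion}
Let $D$ be an effective divisor on $X$. Then each of the following statements
implies the other:
\begin{enumerate}
\item $H^0(\OO_D)=\kk$ and $H^1(\OO_D)=H^0(\OO_D(D))=0$.
\item $D$ is rational, has a $1$-decomposition and has a $0$-filtration.
\end{enumerate}
\end{theorem}

\begin{example}
The two orders in (2) may have to differ. Blowing up two points of a
$(-2)$-curve gives a chain $D=E+C+E'$ with self-intersections $-1,-4,-1$. It
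has the $1$-decomposition $E,C,E'$ and the $0$-filtration $C,E,E'$. As
$E.D=E'.D=0$, every $0$-filtration starts with $C$; as $C.(D-C)=2$, no
$1$-decomposition does.
\end{example}

\begin{lemma} \label{lem:vanishing}
Let $D$ be an effective divisor and $L$ any divisor. If $D$ has an
$L$-filtration, then $H^0(\OO_D(L+D))=0$. The converse holds if
$H^1(\OO_D)=0$.
\end{lemma}

\begin{proof}
For $0\preceq A\preceq D$, put $V(A)=H^0(\OO_A(L+A))$. If $C\preceq A$ is a
curve, then \eqref{eq:sequence} for $(A-C)+C$, twisted by $L+A$, gives an
exact sequence
\[
  0 \to V(A-C) \to V(A) \to H^0(\OO_C(L+A)) .
\]
Hence removing from $A$ a curve with $C.(L+A)<0$ does not change $V$. An
$L$-filtration is precisely a sequence of such removals leading from $D$ to
$0$. So if there is one, then $V(D)\cong V(0)=0$.

Conversely, let $V(D)=0$ and $H^1(\OO_D)=0$. Starting from $D$, make such
removals for as long as possible, and let $A$ be what remains. Then $V(A)=0$,
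and $C.(L+A)\geq0$ for every curve $C\preceq A$. If $A\neq0$, then
Riemann--Roch and $H^1(\OO_A)=0$ give the contradiction
\[
  0 = \dim V(A) \geq \chi(\OO_A(L+A)) = h^0(\OO_A) + A.(L+A) \geq 1 .
\]
So $A=0$, and the removed curves form an $L$-filtration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Since $h^1(\OO_D)=h^0(\OO_D(K+D))$, the lemma for $L=K$ says
\begin{equation} \label{eq:K}
  H^1(\OO_D)=0 \iff D \text{ has a $K$-filtration.}
\end{equation}
We may assume that $D$ is rational, because $H^1(\OO_D)=0$ forces
$H^1(\OO_C)=0$, hence $C\cong\IP^1$, for all curves $C\preceq D$. For any
order on $D$, adjunction and the sequences \eqref{eq:sequence} for
$C_i+D_{i+1}$ then give, respectively,
\begin{equation} \label{eq:count}
  C_i.(K+D_i) = C_i.D_{i+1}-2 , \qquad
  \chi(\OO_D) = 1+\sum_{i<m} (1-C_i.D_{i+1}) .
\end{equation}
The order is thus a $K$-filtration if and only if all terms of the sum are
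non-negative; the condition for $i=m$ is automatic. It is a $1$-decomposition
if and only if all terms are zero, that is, if and only if it is a
$K$-filtration and $\chi(\OO_D)=1$. With \eqref{eq:K}, we obtain
\[
  H^1(\OO_D)=0 \text{ and } H^0(\OO_D)=\kk
  \iff D \text{ has a $1$-decomposition.}
\]
When these conditions hold, the lemma for $L=0$ says that $H^0(\OO_D(D))=0$ if
and only if $D$ has a $0$-filtration.
\end{proof}

\begin{remark}
The proof also describes rigid divisors that are not well-connected. By
\eqref{eq:K}, \eqref{eq:count} and the lemma for $L=0$, an effective divisor
is rigid if and only if it is rational, negatively filtered, and has an order
with $C_i.D_{i+1}\leq1$ for all $i<m$. In that case \eqref{eq:count} computes
$h^0(\OO_D)$. For instance, if $E$ is a $(-1)$-curve, then $2E$ is rigid with
$h^0(\OO_{2E})=1+(1-E^2)=3$.
\end{remark}

\end{document}
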